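\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
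\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\len}{length}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\sS}{\mathscr S}
\newcommand{\bK}{\breve K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Acris}{A_{\mathrm{cris}}}

\title{The fibers of the change-of-parahoric map between central leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scheme-theoretic fibers of the map between central leaves obtained by enlarging the parahoric level of a Shimura variety.

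More precisely, for Shimura varieties of abelian type and $p>2$, we read off the infinitesimal structure of these fibers, and with it the inseparable degree, from two lattices in the Lie algebra. This gives a criterion for \'etaleness and an optimal bound for the inseparable degree. We also show that the degree formula is false for $p=2$.
\end{abstract}

\tableofcontents

\addsec{Introduction}

The reduction modulo $p$ of a Shimura variety carries a family of $p$-divisible groups with extra structure or, more generally, a family of shtukas. The loci on which the isomorphism class is constant are the central leaves. When one parahoric level is contained in another, leaves map to leaves. The modular curve of level $\Gamma_0(p)$ already shows that these maps can behave quite differently: one of its two ordinary leaves maps isomorphically to the ordinary locus at hyperspecial level, and the other maps by Frobenius. The difference disappears on passing to points or to perfections. This article describes it in general.

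He and Rapoport \cite[Rmk.~3.4]{HR} conjectured that the map between leaves is always composed of a radicial and a finite \'etale morphism. Hesse \cite{Hes} proved this, along with surjectivity and flatness, for the Kisin--Pappas models of Hodge type under a uniformization hypothesis. He also described the fibers as sets. His theorem does not say what the radicial morphism is, what its degree is, or when it is trivial.

We now set up the notation needed to answer these questions.

Let $k=\overline{\mathbb F}_p$, $W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$. Consider a Shimura datum with $p$-adic group $G$, and levels $K\subseteq K'$ which agree away from $p$ and are parahoric at $p$. We assume that there are compatible canonical integral models in the sense of Pappas and Rapoport (Assumption~\ref{ass}). This is known for data of Hodge type, and for data of abelian type if $p>2$. Write $\bK\subseteq\bK'$ for the parahoric subgroups of $G(L)$ and $\fk\subseteq\fk'$ for their Lie algebras over $W$. Let $b\in G(L)$ define a non-empty leaf $C_K$ at level $K$, let $J\subseteq G(L)$ be its $\sigma$-centralizer, and let
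\[
\pi\colon C_K\longrightarrow C_{K'}
\]
be the change-of-parahoric map. Our first result holds for every prime and every type of Shimura datum.

\begin{TheoremA}[Proposition~\ref{finite} and Theorem~\ref{shape}]
The map $\pi$ is finite locally free and surjective, and it is a flat universal homeomorphism followed by a finite \'etale morphism. There are integers $e_1\ge\dots\ge e_r\ge1$, with $r\geq 0$, such that each of its closed fibers is a disjoint union of $[J\cap\bK':J\cap\bK]$ copies of
\[
\Spec k[t_1,\dots,t_r]/(t_1^{p^{e_1}},\dots,t_r^{p^{e_r}}).
\]
\end{TheoremA}

The main result identifies the exponents. Put $\varphi=\Ad(b)\sigma$, let $\fu$ be the part of the isocrystal $(\Lie G_L,\varphi)$ with negative slopes, and define
\[
\fa_K=\fu\cap\bigcap_{n\ge0}\varphi^n(\fk),\qquad
\fa_{K'}=\fu\cap\bigcap_{n\ge0}\varphi^n(\fk').
\]
Then $\fa_{K'}/\fa_K$ is a finite-dimensional $k$-vector space with a nilpotent semilinear operator $\varphi^{-1}$.

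\begin{TheoremA}[Theorem~\ref{main}]
Suppose that the Shimura datum is of abelian type and that $p>2$. Then $e_1,\dots,e_r$ are the sizes of the Jordan blocks of $\varphi^{-1}$ on $\fa_{K'}/\fa_K$. In particular,
\[
\deg\pi=[J\cap\bK':J\cap\bK]\cdot p^{\dim_k\fa_{K'}/\fa_K}.
\]
\end{TheoremA}

There is no condition on the ramification of $G$, on the parahoric subgroups or on the leaf. Under the same hypotheses we deduce

\begin{TheoremA}[Corollary~\ref{etale} and Example~\ref{sharp}]
The map $\pi$ is \'etale if and only if $\fa_{K'}\subseteq\fk$. Its inseparable degree divides $p^{\dim\fu}$. In the Siegel case, both $1$ and $p^{\dim\fu}$ occur as inseparable degrees for every Newton polygon.
\end{TheoremA}

The statement of Theorem~B makes sense for $p=2$, but the restriction to odd primes cannot be removed.

\begin{TheoremA}[Theorem~\ref{two}]
For $p=2$ there is a central leaf in the Siegel variety of genus $18$ and level $\Gamma_0(2)$ whose inseparable degree over the hyperspecial level is strictly greater than $2^{\dim_k\fa_{K'}/\fa_K}$.
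\end{TheoremA}

We do not give a corrected formula for $p=2$, and we do not compute the exponents for data that are not of abelian type.

The proof of Theorem~B goes as follows. The formal neighborhoods of both leaves have the same perfection, a formal group $N$ of quasi-isogenies. The Cayley transform identifies $N$, as a formal scheme, with the universal cover of a $p$-divisible group. It does not respect the group laws, and we do not claim that it descends to the leaves. However, it carries the stabilizers of the base points to the Tate modules attached to $\fa_K$ and $\fa_{K'}$. A length computation shows that this suffices.

\section{Background}

\subsection{Shtukas and integral models}

\begin{Notation}
Fix a Shimura datum $(\mathsf G,\mathsf X)$ with Hodge cocharacter $\mu$ and a place of the reflex field above $p$. Let $\cO$ be the ring of integers in the completed maximal unramified extension of the local reflex field. We put $G=\mathsf G^c_{\Q_p}$, where $\mathsf G^c$ is the cuspidal quotient of $\mathsf G$ (see \cite{DY}; for Hodge type, $\mathsf G^c=\mathsf G$).

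Let $K_p\subseteq K_p'$ be parahoric subgroups of $\mathsf G(\Q_p)$, and let $K=K_pK^p$ and $K'=K_p'K^p$ with $K^p$ sufficiently small. Let $\cG$ be the parahoric group scheme of $G$ belonging to $K_p$, and put $\bK=\cG(W)$ and $\fk=\Lie\cG_W$. Primed symbols refer to $K'$. Since $\cG$ is a dilatation of $\cG'$, we have $p\fk'\subseteq\fk\subseteq\fk'$. Elements of $\bK\,\mathrm{Adm}(\mu^{-1})\bK$ are called \emph{admissible}. Unadorned tensor products are over $W$.
\end{Notation}

We use shtukas as in \cite{SW20,PRa}. Over a perfect $k$-algebra $S$, a $\cG$-shtuka is a $\cG$-torsor $\cP$ over $W(S)$ with an isomorphism $\sigma^*\cP[1/p]\cong\cP[1/p]$; see \cite[\S3]{DHKZb} for the comparison with the analytic definition. An element $b\in G(L)$ gives a shtuka $\cP_b$ over $k$ and a $G$-bundle $\mathcal E_b$ on the Fargues--Fontaine curve.

Let $\cM_K$ be the integral local Shimura variety for $(\cG,b,\mu)$. It is the v-sheaf over $\Spd\cO$ of $\cG$-shtukas bounded by $\mu$ with a \emph{framing}, that is, an identification of the associated $G$-bundle with $\mathcal E_b$. Its $k$-points are the cosets $g\bK$ with $g^{-1}b\sigma(g)$ admissible. The formal neighborhood $\hM_{K,g}$ consists of the points specializing to $g\bK$. Its generic fiber is a non-empty open subspace of the local Shimura variety \cite{Gle}.

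\begin{Definition}[{\cite[Conj.~4.2.2]{PRa}, \cite{DY}}]\label{canonical}
Consider normal, flat, separated models $\sS_K$ of finite type of the Shimura varieties, with finite \'etale transition maps as $K^p$ varies. We regard them over $\cO$. They are \emph{canonical} if the following hold.
\begin{enumerate}
\item[(a)] For a discrete valuation ring $V$ of mixed characteristic, every $V[1/p]$-point of $\varprojlim_{K^p}\sS_K$ extends to a $V$-point.
\item[(b)] The $\cG$-shtuka on the generic fiber extends to a $\cG$-shtuka $\cP$ on $\sS_K$, bounded by $\mu$.
\item[(c)] If $x\in\sS_K(k)$ has completed local ring $R_x$ and $\cP_x\cong\cP_b$, then there is an isomorphism $\Spd R_x\cong\hM_{K,1}$ under which $\cP$ is the universal shtuka.
\end{enumerate}
\end{Definition}

\begin{Assumption}\label{ass}
Canonical models exist for $K_p$ and $K_p'$, and the projection extends to a morphism $\pi\colon\sS_K\to\sS_{K'}$ with $\pi^*\cP'=\cP\times^{\cG}\cG'$.
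\end{Assumption}

The second half is the functoriality of canonical models. The assumption holds for Hodge type by \cite{PRa,DHKZa}, and for abelian type with $p>2$ by \cite{KPZ,DY}.

\subsection{$p$-divisible groups and deperfections}

Let $(V,\varphi)$ be an isocrystal over $k$ with slopes in $[-1,0]$. A \emph{Dieudonn\'e lattice} is a lattice $M\subset V$ with $M\subseteq\varphi M\subseteq p^{-1}M$. We write $X(M)$ for the $p$-divisible group with shtuka $M$. Its covariant Dieudonn\'e module is $\varphi M$, normalized so that $\mu_{p^\infty}$ has slope $-1$. An inclusion $M\subseteq M'$ gives an isogeny of degree $p^{\len M'/M}$, and $M\subseteq\varphi M$ gives the relative Frobenius. The universal cover $\widetilde X(V)=\varprojlim_pX(M)$ depends only on $V$.

\begin{Definition}
Let $P$ be a topological $k$-algebra isomorphic to the $(t_1,\dots,t_d)$-adic completion of $k[t_1^{1/p^\infty},\dots,t_d^{1/p^\infty}]$. A \emph{deperfection} of $P$ is a subalgebra $B$ which is a power series ring over $k$ and has $P$ as its $\fm_B$-adically completed perfection. Rings of the form $P/\fm_BP$ are called \emph{standard}.
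\end{Definition}

\begin{Fact}[{\cite[Thm.~A, \S3.1, \S4.1]{SW13}}]\label{dieudonne}\leavevmode
\begin{enumerate}
\item[(1)] If $V$ has negative slopes, then $\widetilde X(V)=\Spf P$ with $P$ as above, and $X(M)=\Spf B$ for a deperfection $B$. The Tate module is $T_pX(M)=\Spec P/\fm_BP$.
\item[(2)] If $S$ is a quotient of such a ring $P$ by a finitely generated open ideal, then $\widetilde X(V)(S)=(V\otimes\Acris(S))^{\varphi=1}$.
\item[(3)] If $S$ is standard, then $\Acris(S)$ is flat over $W$, and the Dieudonn\'e module functor over $S$ is fully faithful. In particular, $T_pX(M)(S)=(\varphi M\otimes\Acris(S))^{\varphi=1}$.
\end{enumerate}
\end{Fact}

\begin{Remark}\label{spd}
For a deperfection $B$ we have $\Spd B=\Spd P$. After base change to a perfectoid field this is an open perfectoid polydisc, so it is connected. Functions on the polydisc are convergent series in the $t_i^{1/p^n}$, and those which descend to $\Spd P$ are the ones with coefficients in $k$. Thus $P$ is the ring of functions on $\Spd P$. Consequently, maps from $\Spd P$ to another such sheaf, or to $\Spd R$ for a complete noetherian local $k$-algebra $R$, come from unique continuous ring homomorphisms.
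\end{Remark}

The next lemma uses an elementary case of Faltings' normalized length.

\begin{Lemma}\label{length}
Let $A$ and $B$ be deperfections of $P$ with $\fm_AP=\fm_BP$. If $I_A\subseteq A$ and $I_B\subseteq B$ are open ideals with $I_AP=I_BP$, then $\dim_kA/I_A=\dim_kB/I_B$.
\end{Lemma}

\begin{proof}
Let $d=\dim B$ and $B_n=B^{1/p^n}$. The ring $P/\fm_B^jP$ is the union of the Artin rings $B_n/\fm_B^jB_n$, each free of rank $p^d$ over the preceding one. So a finitely presented $P$-module $E$ killed by a power of $\fm_B$ is the base change of a $B_n$-module $E_n$ of finite length. Homomorphisms descend to some $B_n$ as well, and exactness descends by faithful flatness. Hence $\lambda(E)=p^{-nd}\len E_n$ is well defined and additive in short exact sequences.

By definition, $\lambda(P/I_BP)=\dim_kB/I_B$ and $\lambda(P/\fm_BP)=1$. On the other hand, $P/\fm_A^jP$ is free over $A/\fm_A^j$ for every $j$. A composition series of $A/I_A$ therefore induces a filtration of $P/I_AP$ with $\dim_kA/I_A$ graded pieces, each isomorphic to $P/\fm_AP=P/\fm_BP$. Thus $\lambda(P/I_AP)=\dim_kA/I_A$.
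\end{proof}

\subsection{Quasi-isogenies}

Let $b$ be admissible. As $\mu$ is minuscule, the slopes of $\varphi=\Ad(b)\sigma$ on $\Lie G_L$ lie in $[-1,1]$. The negative part $\fu$ is the Lie algebra of the unipotent radical $U$ of a parabolic subgroup of $G_L$. Put $\Phi(g)=b\sigma(g)b^{-1}$, so that $J=G(L)^{\Phi=1}$. Let $N=\Spf P$ be $\widetilde X(\fu)$ with the Baker--Campbell--Hausdorff group law. For $S$ as in Fact~\ref{dieudonne}\,(2), the exponential gives
\begin{equation}\label{N}
N(S)=U(\Acris(S)[1/p])^{\Phi=1}.
\end{equation}

\begin{Fact}[{\cite[Prop.~II.2.5, Prop.~III.5.1]{FS}}]\label{aut}
The automorphism sheaf of $\mathcal E_b$ is $\Spd P\rtimes\underline J$.
\end{Fact}

The group $N$ does not depend on the level. It depends only on the simple factors of $G^{\mathrm{ad}}$ on which $\mu$ is non-trivial, since $b$ is basic on the others. In the setting of \cite{Kim,Hes} it is the identity component of the group of tensor-preserving self-quasi-isogenies, taken over $k$.

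\subsection{Bruhat--Tits buildings and the Cayley transform}

Let $U$ be the unipotent radical of a parabolic subgroup of a reductive group over $L$, and let $\ff$ be a facet of the building. We denote by $\cU_\ff$ the closure of $U$ in the parahoric group scheme $\cG_\ff$. There is an apartment containing $\ff$ whose torus normalizes $U$, and $\cU_\ff$ is a product of the corresponding root group schemes \cite{BT}. So $\cU_\ff$ is smooth, with Lie algebra $\Lie U\cap\Lie\cG_\ff$. It does not change if we pass to the adjoint group, or to a quasi-parahoric group scheme with neutral component $\cG_\ff$.

\begin{Lemma}\label{cayley}
Let $p>2$, and let $H$ be an adjoint group over $\Q_p$ whose simple factors are classical and not trialitarian. There is a conjugation-equivariant $\Q_p$-morphism $c$ from the nilpotent cone of $\Lie H$ to $H$ with the following property. For all $U\subset H_L$ and $\ff$ as above, $c$ restricts to an isomorphism of varieties $\Lie U\to U$, and
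\[
c(\Lie\cU_\ff\otimes D)=\cU_\ff(D)
\]
for every flat $W$-algebra $D$.
\end{Lemma}

\begin{proof}
By Weil's description of the classical groups, we may replace $H$ by the neutral component of $\{a\in\mathsf A: a^*a=1\}$, for a semisimple $\Q_p$-algebra $\mathsf A$ with involution. Set
\[
c(Y)=(1+Y/2)(1-Y/2)^{-1}.
\]
This is an equivariant isomorphism from the nilpotent elements with $Y^*=-Y$ to the unipotent elements with $u^*u=1$. Both $c$ and its inverse $u\mapsto2(u-1)(u+1)^{-1}$ are given on these elements by polynomials over $\Z[1/2]$. For a suitable cocharacter, $\Lie U$ and $U$ are the loci contracted to $0$ and to $1$. Hence $c(\Lie U)=U$.

Since $p\ne2$, tame descent \cite{Pra} applies to the involution $a\mapsto(a^*)^{-1}$ of $\mathsf A^\times$. It shows that the parahoric group scheme of $\ff$ is the neutral component of the smooth fixed point scheme in the unit group of a $*$-stable hereditary order $\mathfrak A\subset\mathsf A_L$. Therefore $\cU_\ff(D)=U(D[1/p])\cap(\mathfrak A\otimes D)$ and $\Lie\cU_\ff=\Lie U\cap\mathfrak A$. The two polynomials preserve the ring $\mathfrak A\otimes D$, which proves the claim.
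\end{proof}

\subsection{Local structure of the integral model}

\begin{Remark}\label{framing}
The ring $R_x$ in Definition~\ref{canonical} is normal and flat, so it can be recovered from $\Spd R_x$ \cite[Prop.~18.4.1]{SW20}. A map $\Spd R_x\to\Spd P$ thus amounts to elements of the maximal ideal of $R_x$ with compatible $p$-power roots, and these vanish. By Fact~\ref{aut}, the automorphism group of $\mathcal E_b$ over $\Spd R_x$ is $J$ (cf.\ \cite[\S4.2]{PRa}).

Hence an isomorphism $\cP_x\cong\cP_b$ determines a unique framing of $\cP$ over $\Spd R_x$, and this framing defines an isomorphism $\Spd R_x\cong\hM_{K,1}$. By uniqueness, these isomorphisms identify $\pi$ on formal neighborhoods with the natural map $\cM_K\to\cM_{K'}$.
\end{Remark}

Now suppose that the Shimura datum is of abelian type and that $p>2$. Let $H$ be the product of the $\Q_p$-simple factors of $G^{\mathrm{ad}}$ on which $\mu$ is non-trivial, and let $\mathcal H$ be its parahoric group scheme belonging to $K_p$. By the classification in \cite[\S2.3]{Del}, Lemma~\ref{cayley} applies to $H$.

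\begin{Fact}[Pappas--Rapoport]\label{embedding}
There are a pair $(G_1,\mu_1)$ with adjoint pair $(H,\mu)$, a quasi-parahoric group scheme $\cG_1$ of $G_1$ whose neutral component $\cG_1^\circ$ corresponds to $\mathcal H$, and a closed immersion $\cG_1\hookrightarrow\GL(\Lambda)$ over $\Z_p$ under which $\mu_1$ has weights $0$ and $1$, such that the following hold.
\begin{enumerate}
\item[(1)] For each of the groups in $\cG\to\mathcal H\leftarrow\cG_1^\circ\to\cG_1$, the formal neighborhoods in the integral local Shimura variety are represented by flat normal rings with reduced special fiber. The three homomorphisms induce isomorphisms between these rings after extension of scalars.
\item[(2)] For admissible $b_1\in G_1(L)$, the formal neighborhood of the base point for $\cG_1$ maps by a closed immersion to the deformation space of the $p$-divisible group with shtuka $(\Lambda_W,b_1\sigma)$, taken over the same base ring.
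\end{enumerate}
\end{Fact}

These statements are established in the proof of \cite[Thm.~2.5.4]{PRb}. Part (1) is the d\'evissage carried out there, combined with the comparison with local models. Part (2) is the case of a very good Hodge embedding, where the representing ring is constructed as a quotient of the universal deformation ring, following \cite{KP,KPZ}.

\begin{Remark}\label{lift}
Every admissible element of $H(L)$ lifts to an admissible $b_1$ after $\sigma$-conjugation by $\mathcal H(W)$. Indeed, let $I$ be the image of $\cG_1^\circ(W)$, and let $T^0$ be the parahoric subgroup of the maximal torus of $H_L$ used to define the admissible set. Then $T^0$ normalizes $I$, and $\mathcal H(W)=T^0I$. So our element lies in $tI\dot wI$, where $t\in T^0$ and $\dot w$ comes from an element of the admissible set of $G_1$. By Lang's theorem there is $s\in T^0$ with $s^{-1}t\,\dot w\sigma(s)\dot w^{-1}=1$, and $\sigma$-conjugation by $s$ moves the element into $I\dot wI$.
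\end{Remark}

\section{Central leaves for varying parahoric level}

We first review earlier work. Central leaves were introduced by Oort \cite{Oor}. Their surjectivity under change of level is one of the axioms of He and Rapoport \cite{HR}. For Kisin--Pappas models it was proved under additional hypotheses by Zhou \cite{Zho} and by Hesse \cite{Hes}, and later by Gleason, Lim and Xu \cite{GLX}. Statements of this kind, which only concern points or perfections, are also accessible through Igusa stacks \cite{DHKZb} and $p$-adic uniformization \cite{SWu}. We include a short direct proof of the one we need.

Inseparable degrees have been computed in special cases, for instance on ordinary loci of Hilbert modular varieties by Goren and Kassaei \cite{GK}, and on $\mu$-ordinary loci of unitary Shimura varieties by de Shalit and Goren \cite{dSG}. Shen, Yu and Zhang \cite{SYZ} showed that suitable strata at Iwahori level are finite \'etale over EKOR strata.

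The idea of describing the formal neighborhood of a leaf as an orbit of quasi-isogenies is due to Caraiani and Scholze \cite{CS} and to Kim \cite{Kim}. At hyperspecial level, D'Addezio and van Hoften \cite{DvH} describe this neighborhood by a Dieudonn\'e lattice in $\fu$ with its Lie bracket; Chai and Oort found such a description independently. This is the work closest to Proposition~\ref{stabilizer} below.

\subsection{Definition and smoothness of central leaves}

\begin{Definition}
For admissible $b$, the \emph{central leaf} $C_K\subseteq\sS_{K,k}$ is the locus where the geometric fibers of $\cP$ are isomorphic to $\cP_b$, with its reduced structure.
\end{Definition}

We fix $b$ such that $C_K$ is non-empty. The definition is justified by the following result of Hamacher and Kim.

\begin{Fact}[{\cite[\S2]{HK}}]\label{hk}
For a $\cG$-shtuka over a perfect $k$-scheme $T$, the locus where the geometric fibers are isomorphic to $\cP_b$ is closed in the Newton stratum of $b$, which is locally closed. If this locus is all of $T$ and $T$ is normal, then the shtuka becomes isomorphic to $\cP_b$ over a profinite \'etale cover.
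\end{Fact}

Since $\Spd P$ acts on $\cM_K$ by changing the framing, the base point has an orbit map. As $\Spf P$ has a single point and specialization is functorial, it takes the form $o\colon\Spd P\to\hM_{K,1}$. For Kisin--Pappas models, the first two assertions below are due to Kim \cite{Kim}.

\begin{Proposition}\label{orbit}
The leaf $C_K$ is smooth and equidimensional. For $x\in C_K(k)$ and an isomorphism $\cP_x\cong\cP_b$, the map $o$ identifies $\widehat\cO_{C_K,x}$ with a deperfection $A_K$ of $P$, which is independent of these choices. We have $A_{K'}\subseteq A_K$, and this inclusion is the map induced by $\pi$.
\end{Proposition}

\begin{proof}
Put $A=\widehat\cO_{C_K,x}$. By excellence it is a reduced quotient of $R_x$. Under the isomorphism of Remark~\ref{framing}, $\Spd A$ is the locus in $\hM_{K,1}$ where the leg is in characteristic $p$ and the completion of the shtuka along $p=0$ is isomorphic to $\cP_b$ at all geometric points. This description does not involve $x$. Now $R_x$ is determined by $\Spd R_x$, and a radical ideal of $R_x$ is determined by the continuous homomorphisms to perfectoid fields that kill it. So the completed local rings of $C_K$ at closed points are all isomorphic. By generic smoothness, they are power series rings.

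The shtuka is constant along the orbit, so $o$ factors through $\Spd A$. Suppose that a geometric point $u$ of $\Spd P$, with values in a field $\kappa$, fixes the base point. Then $u$ comes from an automorphism of the constant shtuka. Its completion along $p=0$ is an element of $U(W(\kappa)[1/p])$ fixed by $\Phi$. Since $\fu$ has no part of slope zero, taking logarithms gives $u=1$. Thus $o$ is a monomorphism.

The perfection of $A$ is normal and strictly henselian. By Fact~\ref{hk}, $\cP$ is isomorphic to $\cP_b$ over it, and we may arrange that the isomorphism is the chosen one at $x$. The resulting framing over $\Spd A$ differs from that of Remark~\ref{framing} by an automorphism of $\mathcal E_b$ which is trivial at $x$. Since $\Spd A$ is connected, this automorphism is a map $\Spd A\to\Spd P$ by Fact~\ref{aut}. It provides a section of $o$, so $o\colon\Spd P\to\Spd A$ is an isomorphism.

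By Remark~\ref{spd}, $A$ is a deperfection of $P$. Its image in $P$ is that of the ring representing $\hM_{K,1}$, so it is independent of the choices. The last assertion follows from Remark~\ref{framing}, because $\cM_K\to\cM_{K'}$ is equivariant.
\end{proof}

\subsection{The stabilizer of the base point}

\begin{Notation}
We write $\Gamma_K=\Spec P/\fm_{A_K}P\subset N$ for the fiber of $N\to\Spf A_K$ over the closed point. It is the spectrum of a standard ring.
\end{Notation}

Recall that $\fa_K=\bigcap_{n\ge0}\varphi^n(\fu\cap\fk)$. As $\varphi^{-1}$ is topologically nilpotent on $\fu$, this intersection equals a finite one. So $\fa_K$ is a lattice in $\fu$, the largest one that is contained in $\fk$ and stable under $\varphi^{-1}$.

Suppose that the datum is of abelian type and $p>2$. The map $c\colon\fu\to U$ of Lemma~\ref{cayley} satisfies $c\circ\varphi=\Phi\circ c$. By Fact~\ref{dieudonne}\,(2) and \eqref{N}, it induces an isomorphism of formal schemes
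\[
c\colon\widetilde X(\fu)\xrightarrow{\ \sim\ }N,
\]
which is independent of the level.

\begin{Proposition}\label{stabilizer}
In this situation $\fa_K$ is a Dieudonn\'e lattice, and $c$ maps $T_pX(\fa_K)$ isomorphically onto $\Gamma_K$.
\end{Proposition}

\begin{proof}
By Fact~\ref{embedding}\,(1), the assertion depends only on $\mathcal H$ and the image of $b$ in $H(L)$. It is invariant under $\sigma$-conjugation by $\mathcal H(W)$. By Remark~\ref{lift}, we may therefore compute $\Gamma_K$ using $\cG_1$ and an admissible lift $b_1$. Let $M=\Lambda_W$, with $\varphi=b_1\sigma$.

We have $\fu\cap\fk=\fu\cap\End(M)$. As $M$ is a Dieudonn\'e lattice, $p\End(\varphi M)\subseteq\End(M)$. It follows that $p\varphi\fa_K\subseteq\fk\cap\varphi\fa_K=\fa_K$. Thus $\fa_K$ is a Dieudonn\'e lattice.

By Fact~\ref{embedding}\,(2), $\Gamma_K$ is the fiber over the base point of the map from $N$ to the Rapoport--Zink space of $X(M)$. Under the comparison between $p$-divisible groups and shtukas \cite[Thm.~25.1.2]{SW20}, this is the orbit map for the action of $N$ by self-quasi-isogenies of $X(M)$. So $\Gamma_K$ is the locus in $N$ where the quasi-isogeny is an automorphism.

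Both $c^{-1}(\Gamma_K)$ and $T_pX(\fa_K)$ are closed subschemes of $\widetilde X(\fu)$, and both are spectra of standard rings. It is therefore enough to show that they have the same points over every standard ring $S$. Put $D=\Acris(S)$ and let $Y\in(\fu\otimes D)^{\varphi=1}$. By Fact~\ref{dieudonne}\,(3), $c(Y)$ lies in $\Gamma_K(S)$ if and only if it is an automorphism of $\varphi M\otimes D=b_1M\otimes D$.

Let $\ff$ be the facet of $\cG_1^\circ$. Since $\cG_1\to\GL(\Lambda)$ is a closed immersion, the closure of $U$ in $\GL(b_1M)$ is $\cU_{b_1\ff}$, whose Lie algebra is $\varphi(\fu\cap\fk)$. Flatness of $D$ and Lemma~\ref{cayley} give
\[
c(Y)\in\Gamma_K(S)\iff c(Y)\in\cU_{b_1\ff}(D)\iff Y\in\varphi(\fu\cap\fk)\otimes D.
\]
Because $Y=\varphi(Y)$, the last condition implies $Y\in\varphi^n(\fu\cap\fk)\otimes D$ for all $n\ge1$. The intersection of these lattices is $\varphi\fa_K$. It is a finite intersection, so it commutes with the flat base change to $D$. The condition is thus equivalent to $Y\in\varphi\fa_K\otimes D$, that is, to $Y\in T_pX(\fa_K)(S)$.
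\end{proof}

\subsection{Change of parahoric level}

\subsubsection{The shape of the fibers}

In this part the Shimura datum and the prime are arbitrary.

\begin{Lemma}\label{points}
The morphism $\pi\colon\sS_K\to\sS_{K'}$ is proper. Let $x'\in\sS_{K'}(k)$, and fix an isomorphism $\cP'_{x'}\cong\cP'_b$. Sending $x$ to the reduction $\cP_x$ of $\cP'_{x'}$ defines a bijection
\[
\pi^{-1}(x')(k)\longrightarrow\{g\bK\in\bK'/\bK: g^{-1}b\sigma(g)\text{ is admissible}\}.
\]
\end{Lemma}

\begin{proof}
The central elements of $K_p'$ lie in $K_p$, and $K_p'/K_p=\cG'(\Z_p)/\cG(\Z_p)$. So the generic fiber of $\pi$ is the finite \'etale cover parametrizing reductions of the natural $\cG'(\Z_p)$-torsor to $\cG(\Z_p)$. By \cite[\S2.5]{PRa}, these are the same as reductions of $\cP'$ to a $\cG$-shtuka. The generic fiber of $\cM_K\to\cM_{K'}$ has the same description.

The generic fiber of $\sS_K$ is dense, and $\pi$ is finite on it. It is therefore enough to check the valuative criterion for strictly henselian discrete valuation rings $V$ of mixed characteristic. A $V$-point of $\sS_{K'}$ lifts to $\varprojlim_{K^p}\sS_{K'}$. A reduction over $V[1/p]$ then gives a $V[1/p]$-point of $\varprojlim_{K^p}\sS_K$, which extends by Definition~\ref{canonical}\,(a). So $\pi$ is proper.

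Let $\mathbf C$ be a completed algebraic closure of $\cO[1/p]$. Consider the set of pairs consisting of a $\mathbf C$-point of $\sS_{K'}$ specializing to $x'$ and a reduction of its shtuka to $\cG$. By properness, this set is the disjoint union of the $(\Spf R_x)(\cO_{\mathbf C})$ for $x$ above $x'$. By Remark~\ref{framing} at level $K'$, it is also the disjoint union of the $\hM_{K,g}(\mathbf C)$, for $g\bK$ in the target of our map. By the same remark at level $K$, the piece indexed by $x$ equals the piece indexed by its image. All pieces of both partitions are non-empty, so the map is bijective.
\end{proof}

\begin{Proposition}\label{finite}
The morphism $\pi\colon C_K\to C_{K'}$ is finite locally free and surjective. Each closed fiber has $[J\cap\bK':J\cap\bK]$ points.
\end{Proposition}

\begin{proof}
In Lemma~\ref{points}, the coset $g\bK$ gives a point of $C_K$ if and only if $g^{-1}b\sigma(g)=h^{-1}b\sigma(h)$ for some $h\in\bK$, that is, $gh^{-1}\in J$. So the points of the fiber correspond to $(J\cap\bK')/(J\cap\bK)$. This set is non-empty, and it is finite because both groups are compact open in $J$.

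We conclude as in \cite{Hes}. The scheme $\pi^{-1}(C_{K'})$ lies in one Newton stratum, so $C_K$ is closed in it by Fact~\ref{hk}. Hence $C_K\to C_{K'}$ is proper, and thus finite and surjective. Both leaves are smooth and equidimensional, so the morphism is flat.
\end{proof}

For $n\ge0$, let $C_n$ be the relative spectrum of the $\cO_{C_{K'}}$-subalgebra of $\pi_*\cO_{C_K}$ generated by the $p^n$-th powers. This gives a canonical factorization
\[
C_K=C_0\longrightarrow C_1\longrightarrow C_2\longrightarrow\cdots\longrightarrow C_{K'}.
\]
By Proposition~\ref{orbit}, all local rings of all closed fibers of $\pi$ are isomorphic to $Q=A_K/\fm_{A_{K'}}A_K$. We call $\dim_kQ$ the \emph{inseparable degree} of $\pi$.

\begin{Theorem}\label{shape}
There are integers $e_1\ge\dots\ge e_r\ge1$ with
\[
Q\cong k[t_1,\dots,t_r]/(t_1^{p^{e_1}},\dots,t_r^{p^{e_r}}).
\]
Each $C_n$ is smooth, and $C_n\to C_{n+1}$ is a finite flat universal homeomorphism of degree $p^{\#\{i\,:\,e_i>n\}}$. If $n\ge e_i$ for all $i$, then $C_n\to C_{K'}$ is finite \'etale.
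\end{Theorem}

\begin{proof}
The morphism $C_K\to C_n$ is a finite universal homeomorphism. The completed local ring of $C_n$ at any closed point is $A_n=A_{K'}[A_K^{p^n}]$. So the closed fibers of $C_K\to C_n$ all have the same length. As $C_n$ is reduced, this morphism is flat, and hence $C_n$ is smooth. Then $C_n\to C_{n+1}$ and $C_n\to C_{K'}$ are flat too.

For the same reason, $\Omega_{C_n/C_{K'}}$ has constant rank $r_n$ at closed points, so it is locally free. For a finite field extension $E/E'$ in characteristic $p$ one has $[E:E'E^p]=p^{\dim\Omega_{E/E'}}$. Thus $C_n\to C_{n+1}$ has degree $p^{r_n}$. It follows that $r_n=0$ for large $n$. Whenever $r_n=0$, the morphism $C_n\to C_{K'}$ is \'etale. Therefore $\dim_kQ=p^{\sum_n r_n}$.

The rest follows the usual proof of the structure theorem for infinitesimal group schemes. Let $\fq$ be the maximal ideal of $Q$ and $F$ the Frobenius of $Q$. By faithful flatness, $A_n/\fm_{A_{K'}}A_n$ embeds into $Q$, with image $F^n(Q)$. Hence $r_n=\dim_kF^n(\fq)/F^n(\fq^2)$. The kernel of the surjection
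\[
F^n\colon\fq/\fq^2\longrightarrow F^n(\fq)/F^n(\fq^2)
\]
is the image of $\ker(F^n\colon\fq\to\fq)$. Choose a basis of $\fq/\fq^2$ adapted to these kernels. It lifts to generators $t_1,\dots,t_r$ of $\fq$ with $t_i^{p^{e_i}}=0$, where $\#\{i:e_i>n\}=r_n$. So $Q$ is a quotient of the stated algebra. Both have dimension $p^{\sum e_i}=p^{\sum r_n}$, so they are isomorphic.
\end{proof}

\subsubsection{The inseparable degree}

Since $p\fk'\subseteq\fk$, we have $p\fa_{K'}\subseteq\fa_K\subseteq\fa_{K'}$. So $\fa_{K'}/\fa_K$ is a $k$-vector space of dimension at most $\dim\fu$, on which $\varphi^{-1}$ is nilpotent.

\begin{Theorem}\label{main}
Let the Shimura datum be of abelian type and let $p>2$. Then $e_1,\dots,e_r$ are the sizes of the Jordan blocks of $\varphi^{-1}$ on $\fa_{K'}/\fa_K$. In particular, the inseparable degree of $\pi$ is $p^{\dim_k\fa_{K'}/\fa_K}$.
\end{Theorem}

\begin{proof}
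Write $A=A_K$ and $A'=A_{K'}$, and identify $\widetilde X(\fu)$ with $N=\Spf P$ by means of $c$. Then $X(\fa_K)=\Spf B$ and $X(\fa_{K'})=\Spf B'$ for deperfections $B'\subseteq B$ of $P$. Proposition~\ref{stabilizer}, applied at both levels, says that
\[
\fm_AP=\fm_BP,\qquad\fm_{A'}P=\fm_{B'}P.
\]
Let $\fm^{[p^n]}$ denote the ideal generated by the $p^n$-th powers of elements of $\fm$. The ideals
\[
I_A=\fm_{A'}A+\fm_A^{[p^n]},\qquad I_B=\fm_{B'}B+\fm_B^{[p^n]}
\]
then generate the same ideal of $P$. By Lemma~\ref{length}, they have the same colength.

By Theorem~\ref{shape}, the colength of $I_A$ is $p^{\sum_i\min(n,e_i)}$. The scheme $\Spec B/I_B$ is the intersection of the kernels of the isogenies from $X(\fa_K)$ to $X(\fa_{K'})$ and to $X(\varphi^n\fa_K)$. It is therefore the kernel of the isogeny to $X(\fa_{K'}\cap\varphi^n\fa_K)$. Comparing orders gives
\[
\sum_i\min(n,e_i)=\dim_k\frac{\fa_{K'}\cap\varphi^n\fa_K}{\fa_K}
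=\dim_k\ker\bigl(\varphi^{-n}\mid\fa_{K'}/\fa_K\bigr)
\]
for every $n\ge0$. These equalities characterize the sizes of the Jordan blocks.
\end{proof}

We keep the hypotheses of the theorem for the rest of this subsection.

\begin{Corollary}\label{etale}
The morphism $\pi\colon C_K\to C_{K'}$ is \'etale if and only if $\fa_{K'}\subseteq\fk$. Its inseparable degree divides $p^{\dim\fu}$, with equality if and only if $\fa_K=p\fa_{K'}$.
\end{Corollary}

\begin{proof}
The morphism is \'etale exactly when $\fa_K=\fa_{K'}$. As $\fa_{K'}$ is stable under $\varphi^{-1}$, this means $\fa_{K'}\subseteq\fk$. The second assertion follows from $p\fa_{K'}\subseteq\fa_K$.
\end{proof}

\begin{Example}\label{sharp}
Consider the Siegel case, with $K_p'$ hyperspecial and $K_p$ an Iwahori subgroup. Recall that every principally polarized $p$-divisible group over $k$ comes from a principally polarized abelian variety. Given a symmetric Newton polygon, choose a self-dual Dieudonn\'e lattice $M=M_1\oplus\dots\oplus M_m$ with this polygon, where the $M_i$ are isoclinic of decreasing slopes. Elements of $\fu$ only have components from $M_i[1/p]$ to $M_j[1/p]$ with $i<j$.

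Refine the lattices $M+p^{-1}M_{\le i}$ to a complete self-dual chain of Dieudonn\'e lattices. An element of $\fu\cap\fk'$ preserves this chain exactly when all its components are divisible by $p$. So $\fa_K=p\fa_{K'}$, and the inseparable degree is $p^{\dim\fu}$.

Now refine the lattices $M+p^{-1}M_{\ge i}$ instead. Each element of $\fu\cap\fk'$ maps $M+p^{-1}M_{\ge i}$ into $M+p^{-1}M_{>i}$, so it preserves the refinement. Hence $\fa_K=\fa_{K'}$, and $\pi$ is \'etale on this leaf. In genus one, these are the two ordinary leaves from the introduction.
\end{Example}

\begin{Example}
Suppose that $G_L$ is split, that the facets of $K_p$ and $K_p'$ lie in the standard apartment, and that $b$ represents an element $w$ of the Iwahori--Weyl group. Let $\Psi_K$ be the set of affine roots $\alpha$ whose gradient occurs in $\fu$ and for which $(w\sigma)^{-n}\alpha$ is non-negative on the facet of $K_p$ for all $n\ge0$. Then $\fa_K$ is the sum of the affine root lattices indexed by $\Psi_K$. Consequently, the $e_i$ are the cardinalities of the non-empty intersections of $\Psi_{K'}\setminus\Psi_K$ with the orbits of $w\sigma$.
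\end{Example}

\subsection{The prime $2$}

Let $p=2$ and $\mathsf G=\mathrm{GSp}_{36}$. Let $K_p'$ be hyperspecial and let $K_p$ be the Siegel parahoric subgroup. The canonical models are the usual moduli spaces of principally polarized abelian varieties, at level $K$ with a Lagrangian subgroup of the $2$-torsion \cite{Gor,PRa}.

\begin{Theorem}\label{two}
There is a leaf $C_K$ for which the inseparable degree of $\pi$ is strictly greater than $2^{\dim_k\fa_{K'}/\fa_K}$.
\end{Theorem}

\begin{proof}
\emph{The leaf.}
Let $v_1,v_2$ be the standard basis of $\Sigma=W^2$. Put $v_3=v_1+v_2$ and $\Sigma_i=Wv_i+2\Sigma$. Define
\begin{align*}
(\Lambda_0,\dots,\Lambda_5)&=(\Sigma_1,\ \Sigma,\ \tfrac12\Sigma_1,\ \tfrac12\Sigma,\ \tfrac14\Sigma_1,\ \tfrac14\Sigma),\\
(\Lambda_0^+,\dots,\Lambda_5^+)&=(\Sigma,\ \tfrac12\Sigma_2,\ \tfrac12\Sigma,\ \tfrac14\Sigma_3,\ \tfrac14\Sigma,\ \tfrac18\Sigma_2).
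\end{align*}
For $s=2,3$, let $V_s=\bigoplus_{j=0}^5\varphi^{-j}L^2$ be the isocrystal with $\varphi^6=2^{-s}\sigma^6$ on the summand $L^2$. It has slope $-s/6$. Set
\[
M_3=\bigoplus_{j=0}^5\varphi^{-j}\Lambda_j\subset V_3,\qquad
M_2=\bigoplus_{j=0}^5\varphi^{-j}\Lambda_{\min(j,4)}\subset V_2,
\]
and define $M_3^+$ and $M_2^+$ in the same way. In both sequences, continued by $\Lambda_6=\frac18\Lambda_0$, each lattice has colength one in the next, and $\Lambda_4=\frac14\Lambda_0$. So we have four Dieudonn\'e lattices, and $M_s\subseteq M_s^+\subseteq\frac12M_s$.

Let $V_4$ be the dual vector space of $V_2$. We give $V=V_2\oplus V_3\oplus V_4$ a symplectic form $\psi$ and extend $\varphi$ so that $\psi(\varphi y,\varphi z)=\frac12\sigma\psi(y,z)$. Here $V_2\oplus V_4$ is hyperbolic and orthogonal to $V_3$, the six summands of $V_3$ are orthogonal, and $\psi=\frac12\det$ on $L^2\subset V_3$. Then
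\[
M=M_2\oplus M_3\oplus M_2^\vee,\qquad M^+=M_2^+\oplus M_3^+\oplus\tfrac12(M_2^+)^\vee
\]
are Dieudonn\'e lattices with $M\subseteq M^+\subseteq\frac12M$. They are self-dual for $\psi$ and $2\psi$ respectively, so they define a leaf $C_K$.

\emph{Reduction to an index.}
We have $\fu=\fu_1\oplus\fu_2$, where $\fu_1\cong\Hom(V_2,V_3)$ and $\fu_2$ is the space of symmetric bilinear forms on $V_2$. Accordingly $\fa_K=\fa_1\oplus\fa_2$ and $\fa_{K'}=\fa_1'\oplus\fa_2'$. These are Dieudonn\'e lattices, as in Proposition~\ref{stabilizer}. Let $T_i=T_pX(\fa_i)$ and $T_i'=T_pX(\fa_i')$.

An element $u\in U$ is given by its component $a\colon V_2\to V_3$ and the bilinear form $\beta(z,z')=\psi(z,uz')$ on $V_2$. These are subject only to
\begin{equation}\label{heis}
\beta(z',z)-\beta(z,z')=\psi(az,az').
\end{equation}
By the Serre--Tate theorem, $\Gamma_{K'}=N\cap\Aut X(M)$ and $\Gamma_K=\Gamma_{K'}\cap\Aut X(M^+)$, and the faithfully flat map $\Gamma_{K'}\to\Spec Q$ is a $\Gamma_K$-torsor. So the inseparable degree is the index $[\Gamma_{K'}:\Gamma_K]$ of affine group schemes. Testing on standard rings as in Proposition~\ref{stabilizer}, we see that $u\mapsto a$ defines homomorphisms $\Gamma_K\to T_1$ and $\Gamma_{K'}\to T_1'$.

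Their kernels are $T_2$ and $T_2'$. Indeed, let $Z\subset\widetilde X(\fu_2)$ be the first kernel. The same test, with $c(Y)=1+Y$, shows that $Z$ and $T_2$ have the same points over standard rings. Hence $T_2\subseteq Z$, and $Z/T_2$ is a finite subgroup scheme of $X(\fa_2)$. Then $Z$ is the Tate module of the quotient of $X(\fa_2)$ by this subgroup. It is thus the spectrum of a standard ring, and $Z=T_2$. The second kernel is treated in the same way.

The map $\Gamma_{K'}\to T_1'$ is surjective. To see this, note that the projection of $L^2$ onto $Lv_1$ along $Lv_2$ preserves every $\Lambda_j$. It gives an endomorphism $\epsilon$ of $(M_3,\varphi)$ whose $\psi$-adjoint is $1-\epsilon$. The form $\beta(z,z')=\psi(\epsilon az',az)$ satisfies \eqref{heis}, and $a\mapsto(a,\beta)$ is a section as a map of schemes.

If $I\subseteq T_1$ is the image of $\Gamma_K$, we conclude that
\[
[\Gamma_{K'}:\Gamma_K]=[T_2':T_2]\,[T_1':I]=2^{\dim_k\fa_{K'}/\fa_K}\,[T_1:I].
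\]
It remains to find a non-zero function on $T_1$ that vanishes on $I$.

\emph{A parity condition.}
Let $D$ be a flat $W$-algebra. Call a bilinear form $\beta$ on $V_2\otimes D$ \emph{integral} if, for all $n\ge1$, the form $2^n\beta$ is $D$-valued on $\varphi^nM_2$ and $2^{n+1}\beta$ is $D$-valued on $\varphi^nM_2^+$. We have
\[
\Sigma\subset\varphi M_2,\qquad\tfrac12v_1\in\varphi^2M_2,\qquad\tfrac12v_2\in\varphi M_2^+,\qquad\tfrac14v_3\in\varphi^3M_2^+.
\]
So an integral form satisfies $2\beta(v_2,v_1)\in D$ and $\beta(v_i,v_i)\in D$ for $i=1,2,3$. Expanding $\beta(v_3,v_3)$ gives
\begin{equation}\label{parity}
\beta(v_1,v_2)-\beta(v_2,v_1)\in D.
\end{equation}

The lattice $\varphi\fa_1$ consists of the maps sending $\varphi^nM_2$ to $\varphi^nM_3$ and $\varphi^nM_2^+$ to $\varphi^nM_3^+$ for all $n\ge1$. On it, $q(a)=2\psi(av_1,av_2)$ is a $W$-valued quadratic form. Applying \eqref{parity} to the integral forms $\psi(az,a'z')$ shows that its polar form is divisible by $2$. Hence $q\equiv l^2\pmod2$ for a linear form $l\colon\varphi\fa_1\to k$.

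Let $S$ be standard and $D=\Acris(S)$. For $a\in T_1(S)\subseteq\varphi\fa_1\otimes D$, let $f(a)$ be the image of $l(a)\in D/2D$ in $S$. Applied to the universal point, this defines a function $f$ on $T_1$.

Suppose that $a$ comes from $u=(a,\beta)\in\Gamma_K(S)$. As $u$ commutes with $\varphi$, it preserves $\varphi^nM\otimes D$ and $\varphi^nM^+\otimes D$ for all $n\ge1$. So $\beta$ is integral. By \eqref{heis} and \eqref{parity}, $q(a)\in2D$, that is, $l(a)^2=0$ in $D/2D$. If $S=k[t_i^{1/2^\infty}]/(t_i)$, the Frobenius of $D/2D$ factors through an isomorphism of $S$ onto the subring $k[t_i^{1/2^\infty}]/(t_i^2)$. Therefore $f(a)=0$. Taking $S=\cO(\Gamma_K)$ shows that $f$ vanishes on $I$.

\emph{The function $f$ is non-zero.}
Let $\iota\colon V_2\to V_3$ be the identity on the summand $L^2$ and zero on the other summands. The sequences of lattices defining $M_2$ and $M_2^+$ agree with those defining $M_3$ and $M_3^+$ for $0\le n\le4$, and are contained in them for all larger $n$. So $\iota\in\fa_1$. Moreover $q(\iota)=1$, so $l(\iota)=1$. For $S=k[t^{1/2^\infty}]/(t)$, consider
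\[
a=\sum_{n\in\Z}\varphi^{n+1}(\iota)\otimes[t]^{2^n}.
\]
The terms tend to zero as $n\to-\infty$, because $\fu_1$ has negative slope. For $n\ge0$ we have $\varphi^{n+1}(\iota)\in2^{-n}\varphi\fa_1$, while $[t]^{2^n}/2^n$ lies in the kernel of $D\to S$ and tends to zero. So the series converges in $\varphi\fa_1\otimes D$. It is fixed by $\varphi$ and hence defines a point of $T_1(S)$. Finally,
\[
f(a)=\sum_{n\le-1}l\bigl(\varphi^{n+1}(\iota)\bigr)\,t^{2^n}
\]
is non-zero, because the coefficient of $t^{1/2}$ is $1$.
\end{proof}

\end{document}
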